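\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\var}{var}

\title{Nearly uniformly most powerful FDP bounds\\ in multivariate linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
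\maketitle

\begin{abstract}
In this article we ask how powerful post hoc inference on the False Discovery Proportion (FDP) can be under a given dependence structure. We learn a template by resampling in the multivariate linear model, and obtain a bound over multiple contrasts that is valid in finite samples. We prove that lowering each of its thresholds $u$ by $O(\sqrt{\log u})$ makes it dominate any valid symmetric and monotone competitor, on all subsets of hypotheses at once, for a typical set of true nulls. The competitor may know the distribution of the noise. The result holds for Gaussian or bounded noise with arbitrary dependence, and for a number of hypotheses exponential in the sample size. We show that the order $\sqrt{\log u}$ cannot be improved. We also characterize, up to an absolute constant, the expected order statistics of all standardized Gaussian vectors, which identifies the shapes that an optimal template can take.
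\end{abstract}

\section{Introduction}

Studies in brain imaging and genomics typically fit one linear model at each of many voxels or genes, and test several contrasts in each. The regions or gene sets that get reported are chosen after the results have been seen. Post hoc inference \citep{GW,GS} allows for this by bounding the number of false discoveries in every set of hypotheses simultaneously.

Such bounds can be derived from control of the joint error rate \citep{BNR}. One chooses a family of thresholds, called a template, and calibrates it so that it envelops the ordered null statistics. The linear template, with the Simes inequality, gives All Resolutions Inference (ARI, \citealp{ARI}). \citet{Wei} has shown that for two-sided Gaussian tests this inequality holds under every correlation matrix, up to a factor $e$. Calibration by permutation \citep{Meinshausen,HSG} adapts to the dependence in the data. \citet{DTN} used the bootstrap to extend calibration to multiple contrasts in the linear model, and proved asymptotic validity for a fixed number of hypotheses.

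Much less is known about power. \citet{DTN} leave the choice of template open. Parametric templates \citep{Andreella}, learned templates \citep{Notip} and closed testing with sum statistics \citep{Vesely} have mainly been compared by experiment. \citet{GHS} proved that admissible bounds must come from closed testing, but admissibility does not say which local tests to use, or how much a poor choice costs. Optimality results are available for the familywise error rate, among monotone rules \citep{LRS} and for the permutation maximum test under block or sparse dependence \citep{MMB}. We know of no result showing that a post hoc bound is close to the best possible for each dependence structure.

In this work we prove such a result. We consider all valid bounds that ignore the labels of the hypotheses and do not get worse when the evidence increases. This class contains the single-step template bounds, ARI, and closed testing with any symmetric monotone local tests. We show that one learned template is nearly uniformly most powerful in it (Theorem \ref{thm:main}). The comparison is made on the observed data and for all sets at once. Its cost is a shift of order $\sqrt{\log u}$ in a threshold of size $u$, with a constant that depends neither on the number of hypotheses nor on their dependence. No procedure can avoid a shift of this order (Theorem \ref{thm:sharp}). We then determine which templates can be optimal for Gaussian statistics (Theorem \ref{thm:shape}).

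The proofs use no central limit theorem. A combinatorial argument shows that no competitor can beat the bound that one would compute if the ordered null statistics were revealed. Two dimension-free inequalities then show that a single resample predicts all of these order statistics accurately. Proofs are given in the Appendix.

\section{Notation and general framework}

\subsection{Linear Model Framework}

Let $\cV$ be a finite set of voxels or genes. For $n$ subjects and each $v\in\cV$ we observe
\[
Y(v)=X\beta(v)+E(v)\in\RR^n ,
\]
where $X\in\RR^{n\times p}$ has rows $x_i^T$ and $E(v)=(\epsilon_1(v),\dots,\epsilon_n(v))^T$. Given linearly independent contrasts $c_1,\dots,c_L\in\RR^p$, we test $c_l^T\beta(v)=0$ for each $j=(l,v)$. These hypotheses form a set $\cH$ of size $m$, and $\cN\subset\cH$ is the set of true nulls. We work under one of two assumptions. Neither restricts the dependence between the points of $\cV$.

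\begin{assumption}\label{ass:G}
The design $X$ is fixed and has rank $p$. The fields $\epsilon_i$ are i.i.d.\ centred Gaussian with positive variances.
\end{assumption}

\begin{assumption}\label{ass:B}
The model has an additional nuisance intercept. The $x_i$ are i.i.d.\ and bounded, with a nonsingular covariance. The fields $\epsilon_i$ are i.i.d., centred and independent of $X$. They have positive variances $\sigma(v)^2$ and satisfy $|\epsilon_i(v)|\le K\sigma(v)$.
\end{assumption}

We write $T\in[0,\infty)^\cH$ for the absolute $t$-statistics, which are defined in Section \ref{SS:resampling}. The \textbf{null field} $U$ is the value that $T$ would take with the same design and noise but with $\beta=0$. Thus $T_j=U_j$ for $j\in\cN$. For a nonnegative vector $y$, let $y_{(1)}\ge y_{(2)}\ge\cdots$ be its ordered entries, and let $y_{(k:H)}$ be the $k$th largest entry with index in $H$. Both are set to zero when $k$ exceeds the number of entries. Throughout,
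\[
\Delta(u)=\sqrt{2\log(e+u)},\qquad u\ge0 .
\]

\subsection{Bounds on the False Discovery Proportion}

A \textbf{bound} is a map $V(y,H)$, defined for $y\in[0,\infty)^\cH$ and $H\subset\cH$. It may depend on the law of the noise. It may also depend measurably on the design, the residuals and independent randomization, none of which changes with $\beta$. It has \textbf{level} $\alpha$ for $\cN$ if, for every $\beta$ with null set $\cN$,
\[
\PP\big(|H\cap\cN|\le V(T,H)\text{ for all }H\subset\cH\big)\ge1-\alpha .
\]
In that case $V(T,H)/|H|$ is a simultaneous upper bound on the FDP. If no null set is specified, the inequality is required for all of them.

\begin{definition}
A bound is \textbf{symmetric} if it is unchanged when one permutation of $\cH$ is applied to both $y$ and $H$. It is \textbf{monotone} if $V(y',H)\le V(y,H)$ whenever $y'\ge y$ coordinatewise. It is \textbf{truncated at} $c\ge0$ if it is unchanged when all entries $y_j\le c$ are replaced by zero.
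\end{definition}

Given thresholds $z=(z_1,\dots,z_m)$, the interpolation bound of \citet{BNR} is
\begin{equation}\label{eq:interp}
\Vb[z](y,H)=\min_{1\le k\le m}\big(|\{j\in H:y_j\le z_k\}|+k-1\big)\wedge|H| .
\end{equation}
If $U_{(k)}\le z_k$ for all $k$, then at most $k-1$ true nulls exceed $z_k$, so that $|H\cap\cN|\le\Vb[z](T,H)$ for all $H$. These bounds are symmetric and monotone, and so is ARI. ARI is also truncated, as it makes no use of the sizes of $p$-values above $\alpha$. So is \eqref{eq:interp} when its thresholds are positive.

\section{Resampling in the Linear Model}

\subsection{Replicates of the null field}\label{SS:resampling}

Fix $\alpha\in(0,1)$ and an integer $B$ with $\alpha(B+1)\ge1$ and $n\ge2(B+2)p$. We add $B+1$ artificial blocks $X^0,\dots,X^B\in\RR^{n\times p}$ to the design.

Under Assumption \ref{ass:G} we choose blocks that are orthogonal to $X$ and to each other, with $(X^b)^TX^b=X^TX$. Under Assumption \ref{ass:B} we put $M=B+2$ and take $n=qM$, discarding fewer than $M$ subjects if necessary. We index the subjects by pairs $(g,i)$ with $g\le q$ and $i\in\mathbb{Z}_M$. For each $g$ we draw an independent uniform bijection $\pi_g:\{0,\dots,B\}\to\mathbb{Z}_M\setminus\{0\}$, and row $(g,i)$ of $X^b$ is $x_{g,i+\pi_g(b)}^T$. Shifted and permuted copies of the design have been used for finite-sample tests by \citet{LB} and \citet{Guan}, and our construction is a variant of their idea.

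At each $v$ we regress $Y(v)$ on $X,X^0,\dots,X^B$ and, under Assumption \ref{ass:B}, the intercept. Let $\nu$ be the residual degrees of freedom. The absolute $t$-statistics of the contrasts form $T$ when applied to the block $X$, and form $U^b$ when applied to $X^b$. Where the design is singular or the residual variance is zero, all these statistics are set to zero. The fields $U^b$ are observed and do not depend on $\beta$. We also write $U^\bullet=U$.

\begin{remark}
Under Assumption \ref{ass:G} the numerators of $T$ are the usual ones, and the usual residual sum of squares exceeds ours by a $\chi^2_{(B+1)p}$ multiple of the variance. If $Bp+\log m=o(n)$, then $T$ equals the vector of usual absolute $t$-statistics up to factors $1+o_\PP(1)$, uniformly over $\cH$.
\end{remark}

\subsection{Concentration Results}

The two assumptions can be handled together through the following notion.

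\begin{definition}
Let $\Omega$ be either a Euclidean space with the standard Gaussian measure, or a product of $q$ probability spaces with $q^{-1/2}$ times the Hamming distance. A field $W$ on $\cH$ is \textbf{$\kappa$-regular} if each $W_j$ is a nonnegative $\kappa$-Lipschitz function on $\Omega$ with $\EE W_j\le\kappa$. Its \textbf{profile} is the sequence $w_k=\EE W_{(k)}$.
\end{definition}

\begin{proposition}\label{prop:reg}
Under either assumption the fields $U^\bullet,U^0,\dots,U^B$ are exchangeable. Moreover there are fields $W^\bullet,W^0,\dots,W^B$, a $\sigma$-field $\cS$ and an event $\cG$ such that:
\begin{enumerate}
\item[(i)] given $\cS$, the fields $W^b$ are $\kappa$-regular and have a common profile;
\item[(ii)] on $\cG$ the design is nonsingular, the residual variances are positive, and $W^b=U^b$ for all $b$;
\item[(iii)] $\PP(\cG^c)\le\eta:=C_0\,m\,e^{-c_0n}$.
\end{enumerate}
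Under Assumption \ref{ass:G} we can take $\kappa=2$, $C_0=1$ and $c_0=1/7$. Under Assumption \ref{ass:B} these positive constants depend only on $p,B,K$, the contrasts and the law of $x_1$.
\end{proposition}

The next two lemmas hold for any $\kappa$-regular field, and do not involve $m$.

\begin{lemma}\label{lem:unif}
(Uniform concentration.) For $x\ge1$, with probability at least $1-2e^{-x^2/2}$,
\[
|W_{(k)}-w_k|\le\kappa\big(\Delta(w_k)+x\big)+1\quad\text{for all }k .
\]
\end{lemma}

\begin{lemma}\label{lem:double}
(Doubling the rank.) For all $k\ge1$ we have $w_{2k}\ge w_k-16\kappa$.
\end{lemma}

The second lemma says that no dependence structure can create a large gap in the profile. It will imply that a typical set of nulls, of positive density, has almost the same order statistics as the whole field.

\section{Optimal joint error rate control in the linear model}

\subsection{Joint error rate control}

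As in \citet{Notip}, we learn the shape of the template and calibrate it on separate resamples. The replicate $U^0$ gives the shape:
\[
A_k=U^0_{(k)},\qquad z_k(\lambda)=A_k+\lambda\Delta(A_k),\qquad \Vb_\lambda=\Vb[z(\lambda)],\qquad\lambda\in\RR .
\]
For the calibration, let $F(y)=\max_{k\le m}(y_{(k)}-A_k)/\Delta(A_k)$. Let $\hat\lambda$ be the $\lceil(1-\alpha)(B+1)\rceil$th smallest of $F(U^1),\dots,F(U^B)$.

\begin{proposition}\label{prop:valid}
Under either assumption, $\Vb_{\hat\lambda}$ has level $\alpha$ for every $m$.
\end{proposition}

\subsection{A limit on the power of any bound}

If the null statistics were revealed, we could use them as thresholds and compute
\[
V^{\cN}(y,H)=\min_{u\in\RR}\Big(|\{j\in H:y_j\le u\}|+|\{j\in\cN:U_j>u\}|\Big).
\]
When $y=T$ and $H=\{j:T_j>u\}$, this is the true number of false discoveries. The next result shows that, outside an event of probability equal to its level, a symmetric monotone bound is no better than $V^\cN$ on any set. For $|J|=|\cN|$, we write $y_J\preceq U_\cN$ if $y_{(k:J)}\le U_{(k:\cN)}$ for all $k$.

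\begin{proposition}\label{prop:oracle}
Let $V$ be symmetric and monotone, with level $\alpha'$ for $\cN$. There is an event $\mathcal{E}_\cN$ of probability at least $1-\alpha'$ such that, on $\mathcal{E}_\cN\cap\cG$,
\[
V(y,H)\ge V^\cN(y,H)
\]
for all $H$ and all $y$ that satisfy $y_J\preceq U_\cN$ for some $J$. In particular this holds for $y=T$ whenever $\beta$ has null set $\cN$.
\end{proposition}

Together with the concentration results this gives our main theorem.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:G} or \ref{ass:B} holds, and let $\varepsilon,\delta\in(0,1)$. There is a constant $C=C(\kappa,\alpha,\varepsilon,\delta)$ such that $\PP(\hat\lambda\le C)\ge1-\delta-\eta$ and the following statements hold.
\begin{enumerate}
\item[(a)] Let $\cN$ be uniform among the subsets of a given size $m_0\ge\varepsilon m$, independently of the design, noise and randomization. Let $\beta$ be any parameter with null set $\cN$. Let $V$ be symmetric and monotone with level $\alpha'$ for $\cN$, where $V$ may depend on $\cN$. With probability at least $1-\alpha'-\delta-\eta$,
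\[
\Vb_{-C}(T,H)\le V(T,H)\quad\text{for all }H\subset\cH .
\]
\item[(b)] Let $V$ be symmetric, monotone and truncated at $c$, with level $\alpha'$. With probability at least $1-\alpha'-\delta-\eta$,
\[
\Vb_{-C}(y,H)\le V(y,H)
\]
for all $H\subset\cH$ and all $y$ that have at least $\varepsilon m$ entries in $[0,c]$.
\end{enumerate}
\end{theorem}

Thus $\Vb_{\hat\lambda}$ is valid, and moving its parameter by at most $2C$ gives a bound that no competitor in the class can beat. This lowers a threshold of size $u$ by $O(\sqrt{\log u})$. For Gaussian $p$-values it replaces a small threshold $t$ by $t^{1-o(1)}$. Part (a) covers all competitors for typical null sets, and part (b) covers truncated competitors for every null set. The term $\eta$ tends to zero as long as $\log m\le c_0n/2$. The term $\alpha'$ is needed because a valid bound may return zero with probability $\alpha'$.

The theorem identifies the signal strength that post hoc inference requires. Let $\mu_j$ be $|c_l^T\beta(v)|$ divided by the estimated standard error in $T_j$, and let $w$ be the profile in Proposition \ref{prop:reg}.

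\begin{corollary}\label{cor:signal}
There is $C'=C'(\kappa,\alpha,\varepsilon,\delta)$ such that for each $S\subset\cH$ of size $s\ge1$, with probability at least $1-2\delta-\eta$,
\begin{align*}
\min_{j\in S}\mu_j\ge w_s+C'\Delta(w_s)&\quad\Longrightarrow\quad \Vb_{\hat\lambda}(T,S)\le s/2,\\
\max_{j\in S}\mu_j\le w_s-C'\Delta(w_s)&\quad\Longrightarrow\quad \Vb_{-C}(T,S)\ge 3s/4 .
\end{align*}
\end{corollary}

Within the class of Theorem \ref{thm:main}, the effect size needed to certify half of $s$ signals is therefore $(1+o(1))w_s$ when $w_s\to\infty$.

\subsection{The shift is necessary}

In the rest of this section we consider the $z$-statistics $T=|\theta+Z|$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is a correlation matrix. The following theorem shows that a uniformly most powerful bound need not exist, even when $\Sigma$ is known and any shift of smaller order than $\sqrt{\log u}$ is allowed.

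\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,1/2)$. There is $C_\alpha$ such that, for every large integer $R$, there are a correlation matrix $\Sigma$, sets $S_r\subset\cH$ and heights $h_r\in[R,2R]$, $1\le r\le R$, with the following properties.
\begin{enumerate}
\item[(a)] For each $r$, some symmetric, monotone, truncated bound $V_r$ of level $\alpha$ satisfies $V_r\big((h_r+C_\alpha)1_{S_r},S_r\big)\le|S_r|/2$.
\item[(b)] Let $V$ be any symmetric monotone bound of level $\alpha$ that is independent of $Z$. With probability at least $1-2\alpha$ there is an $r$ for which
\[
V\big((h_r+\sqrt{2\log R}-1)1_{S_r},S_r\big)\ge|S_r| .
\]
\end{enumerate}
\end{theorem}

\subsection{The shape of optimal templates}

The optimal thresholds are close to the profile $w_k=\EE|Z|_{(k)}$, so it is natural to ask which profiles occur. Call a sequence $a_1\ge\dots\ge a_m=0$ \textbf{attainable} if $a_k^2+2\log k$ is nondecreasing in $k$. In terms of $t_k=e^{-a_k^2/2}$, this says that $t_k$ is nondecreasing, $t_m=1$ and $t_k/k$ is nonincreasing.

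\begin{theorem}\label{thm:shape}
For every correlation matrix and all $1\le k\le k'\le m$,
\begin{equation}\label{eq:shape}
w_k\le\sqrt{w_{k'}^2+2\log(k'/k)}+54 .
\end{equation}
Every profile is within $55$ of an attainable sequence, uniformly in $k$. Conversely, every attainable sequence is within an absolute constant of the profile of some $m\times m$ correlation matrix.
\end{theorem}

Inequality \eqref{eq:shape} is related to work on the multiple peaks of Gaussian fields \citep{Chatterjee,DEZ}. The closest result that we know is that of \citet{CDD}, who find the logarithmic size of the level sets of fields whose maximum is asymptotic to $\sqrt{2\log m}$. We borrow from these works the splitting of the field into two independent copies. Our inequality needs no condition on the maximum, and holds at all pairs of ranks with a bounded error.

\subsection{Comparison with the linear template}

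The linear template rejects $p$-values below $\lambda k/m$, with $\lambda\le1$. It can certify half of a set of size $s$ only if half of that set has $p$-values of at most $s/m$. As $m/s\to\infty$ it therefore needs effects of size $(1-o(1))\sqrt{2\log(m/s)}$, however it is calibrated.

If $w_1\sim\sqrt{2\log m}$, then \eqref{eq:shape} gives $w_s\sim\sqrt{2\log(m/s)}$ for all $s\le m^{1-\gamma}$, with $\gamma>0$ fixed. So when the maximum test offers no first-order gain over Bonferroni, no method in our class offers one over the linear template for these sparse signals. This is consistent with the experiments of \citet{Andreella}. In other cases the gain can be large. Under a common correlation $\rho\in[0,1)$ we have $w_s=\sqrt{2(1-\rho)\log(m/s)}+O(1)$. To first order, the linear template then needs at least $1/(1-\rho)$ times as many subjects as the learned one.

\section{Discussion}

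We have shown that the choice among symmetric monotone post hoc methods has a single answer to first order. A template learned from one resample is nearly optimal for every dependence structure. Closed testing, adaptation to the proportion of nulls and exact knowledge of the noise distribution can together gain only $O(\sqrt{\log u})$ in a threshold $u$.

The results have limits. We have not optimized the constant $C$. At the thresholds met in practice the shift need not be small, so the theorem does not rank templates that differ by moderate factors on the $p$-value scale. Competitors are applied to the same statistics $T$, and the construction spends $(B+1)p$ degrees of freedom, which matters in small samples. Methods that use spatial position are not symmetric, and methods that subtract estimated factors are in general not monotone, so neither is covered. Theorem \ref{thm:main} shows that a first-order improvement has to come from information of this kind.

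\appendix

\section{Further theory for regular fields}

We use two standard facts on either type of space $\Omega$; see \citet{BLM}. First, if $f$ is $\lambda$-Lipschitz then
\begin{equation}\label{eq:conc}
\PP(f-\EE f\ge\lambda x)\le e^{-x^2/2},\qquad x\ge0 .
\end{equation}
This is Gaussian concentration or the bounded differences inequality. Second, if $f_1,\dots,f_m$ are $\lambda$-Lipschitz and at most $r$ of them are nonzero at any point, then
\begin{equation}\label{eq:poinc}
\textstyle\sum_j\var(f_j)\le r\lambda^2 .
\end{equation}
In the Gaussian case this follows from $\var(f_j)\le\EE\|\nabla f_j\|^2$, since $\nabla f_j=0$ almost everywhere on $\{f_j=0\}$. In the product case, resampling one factor changes at most $2r$ of the functions, each by at most $\lambda/\sqrt q$. The Efron--Stein inequality then bounds the sum by $\frac12\cdot q\cdot2r\lambda^2/q$.

Note also that each order statistic of a $\kappa$-regular field is $\kappa$-Lipschitz.

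\subsection{Proof of Lemma \ref{lem:unif}}
\begin{proof}
For each integer $r\ge0$, the ranks $k\le m$ with $\lfloor w_k\rfloor=r$ form an interval. When it is nonempty, apply \eqref{eq:conc} with deviation $\kappa(\Delta(r)+x)$ to the upper tail at its first rank and to the lower tail at its last rank. If neither deviation occurs, the claim holds throughout the interval, because $W_{(k)}$ is monotone in $k$ and $w_k$ varies there by less than one. Since $x\ge1$, the total failure probability is at most
\[
2e^{-x^2/2}\sum_{r\ge0}\frac{e^{-\Delta(r)}}{e+r}\le2e^{-x^2/2}\Big(e^{-1-\sqrt2}+\int_1^\infty e^{-\sqrt{2s}}\,ds\Big)\le2e^{-x^2/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:double}}
\begin{proof}
Suppose that $D=w_k-w_{2k}>16\kappa$, and put $u_i=w_{2k}+iD/4$. Let $\chi$ equal $1$ below $u_1$ and $0$ above $u_2$. Let $\phi$ equal $0$ below $u_2$ and $1$ above $u_3$. Interpolate both linearly, and set
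\[
f_j=\chi(W_{(2k)})\,\phi(W_j).
\]
Each $f_j$ is Lipschitz with constant $8\kappa/D<1/2$. If $f_j\ne0$ then $W_{(2k)}<u_2<W_j$, so fewer than $2k$ of these functions are nonzero at any point. By \eqref{eq:poinc}, $\sum_j\var(f_j)\le k/2$.

On the other hand, \eqref{eq:conc} shows that $W_{(2k)}\le u_1$ and $W_{(k)}\ge u_3$ with probability at least $1-2e^{-8}>0.99$. On that event at least $k$ of the $f_j$ equal one, so $\sum_j\EE f_j^2\ge0.99k$. Since $u_2\ge8\kappa$, Markov's inequality gives $\PP(f_j\ne0)\le1/8$, and then $(\EE f_j)^2\le\EE f_j^2/8$ by Cauchy--Schwarz. Hence $\sum_j\var(f_j)\ge\frac78\cdot0.99k>k/2$, a contradiction.
\end{proof}

\subsection{Random subsets}

\begin{lemma}\label{lem:thin}
Let $y\in[0,\infty)^\cH$ be fixed, and let $\cN$ be a uniform subset of size $m_0\ge\varepsilon m$. Let $\delta\in(0,1)$ and let $a\ge8\varepsilon^{-1}\log(4/\delta)$ be an integer. With probability at least $1-\delta/2$ we have $y_{(k:\cN)}\ge y_{(ak)}$ for all $k\ge1$.
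\end{lemma}
\begin{proof}
The claim is trivial for $ak>m$. Otherwise, the number of the $ak$ largest entries that fall in $\cN$ is hypergeometric, with mean at least $\varepsilon ak\ge2k$. The Chernoff bound applies to sampling without replacement \citep{Hoeffding}, so this number is less than $k$ with probability at most $e^{-\varepsilon ak/8}\le(\delta/4)^k$. The sum over $k$ is at most $\delta/2$.
\end{proof}

\section{Proofs for the main text}

\subsection{Proof of Proposition \ref{prop:reg}}
\begin{proof}
\emph{Assumption \ref{ass:G}.} We can write $U^b_j=|Z^b_j|/s(v)$, where $Z^b_j$ is standard normal and $\nu s(v)^2\sim\chi^2_\nu$ with $\nu\ge n/2$. The blocks are orthogonal and have the same Gram matrix. The Gaussian vectors $Z^b$ are therefore i.i.d., and independent of $\cS=\sigma(s(v):v\in\cV)$. This gives exchangeability.

Put $W^b_j=|Z^b_j|/\max(s(v),1/2)$ and $\cG=\{\min_vs(v)\ge1/2\}$. Then (i) and (ii) hold with $\kappa=2$. Part (iii) follows from $\PP(\chi^2_\nu\le\nu/4)\le(e^{3/4}/4)^{\nu/2}\le e^{-n/7}$.

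\emph{Assumption \ref{ass:B}.} Let the $x'_{g,i}$ be i.i.d.\ copies of $x_1$, and let the $\tau_g$ be independent uniform bijections from $\{\bullet,0,\dots,B\}$ to $\mathbb{Z}_M$. Define row $(g,i)$ of block $b$ to be $x'_{g,i+\tau_g(b)}$, including for $b=\bullet$. This has the law of our construction, as is seen by setting $x_{g,i}=x'_{g,i+\tau_g(\bullet)}$ and $\pi_g(b)=\tau_g(b)-\tau_g(\bullet)$. Permuting the block labels preserves the law of the $\tau_g$, which gives exchangeability. Take $\cS$ to be trivial, and take $\Omega$ to be the product over $g$ of the spaces that carry $\tau_g$ and $(x'_{g,i},\epsilon_{g,i})_i$.

The statistics are unchanged if we centre the covariates and standardize the noise, so we do both. Let $\Gamma_v$ be the sample second moment matrix of the vector formed by the intercept, all the blocks and $\epsilon(v)$. It is an average of $q$ i.i.d.\ bounded matrices. Its mean is
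\[
\Gamma=\operatorname{diag}\big(1,\operatorname{cov}(x_1),\dots,\operatorname{cov}(x_1),1\big),
\]
because the blocks in any one row come from distinct subjects. Let $2\gamma>0$ be the least eigenvalue of $\Gamma$. Let $\mathcal{K}$ be the set of symmetric matrices with least eigenvalue at least $\gamma$ whose entries obey the common deterministic bound on the entries of the $\Gamma_v$. This set is compact and convex, and is invariant under permutations of the blocks. Put $\cG=\{\Gamma_v\in\mathcal{K}\text{ for all }v\}$. Hoeffding's inequality for each entry gives (iii).

On $\cG$ the least squares formulas give $U^b_{(l,v)}=\sqrt\nu\,|\psi_{b,l}(\Gamma_v)|$, where $\psi_{b,l}$ is smooth on positive definite matrices and $\psi_{b,l}(\Gamma)=0$. In particular $\psi_{b,l}$ is Lipschitz on $\mathcal{K}$. Let $\Pi$ be the Euclidean projection onto $\mathcal{K}$ and set
\[
W^b_{(l,v)}=\sqrt\nu\,|\psi_{b,l}(\Pi\Gamma_v)| .
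\]
These fields are exchangeable and satisfy (ii). Changing one factor of $\Omega$ changes $\Gamma_v$ by $O(1/q)$, and so changes $W^b_j$ by $O(\sqrt n/q)=O(q^{-1/2})$. Also $\EE W^b_j=O(\sqrt n\,\EE\|\Gamma_v-\Gamma\|)=O(1)$. This proves (i).
\end{proof}

\subsection{Proof of Proposition \ref{prop:valid}}
\begin{proof}
Given $U^0$, the scores $F(U),F(U^1),\dots,F(U^B)$ are exchangeable. Hence $F(U)\le\hat\lambda$ with probability at least $1-\alpha$. On that event $U_{(k)}\le z_k(\hat\lambda)$ for all $k$, and the observation following \eqref{eq:interp} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:oracle}}
We send the alternatives to infinity, a device familiar from the theory of monotone procedures \citep{LRS}.
\begin{proof}
The contrasts are linearly independent. For each integer $r\ge1$ we can therefore choose a parameter whose contrasts equal $0$ on $\cN$ and $r$ elsewhere. Let $T^{(r)}$ be the resulting statistics, with the design, noise and randomization held fixed. The map $V$ is the same for every $r$. We have $T^{(r)}_j=U_j$ for $j\in\cN$, and on $\cG$ we have $T^{(r)}_j\to\infty$ for $j\notin\cN$.

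Let $\mathcal{E}_\cN$ be the event that, for infinitely many $r$, the inequality $V(T^{(r)},H)\ge|H\cap\cN|$ holds for all $H$. By the reverse Fatou lemma it has probability at least $1-\alpha'$. We work on $\mathcal{E}_\cN\cap\cG$ and first show that
\begin{equation}\label{eq:dom}
y_{J'}\preceq U_\cN\quad\Longrightarrow\quad V(y,H)\ge|H\cap J'|\ \text{ for all }H .
\end{equation}
Choose a permutation that maps $J'$ onto $\cN$ and matches the ranks of $y$ with those of $U$. It carries $(y,H)$ to a pair $(y',H')$ with $y'\le T^{(r)}$ for all large $r$. For a suitable $r$, symmetry and monotonicity give
\[
V(y,H)=V(y',H')\ge V(T^{(r)},H')\ge|H'\cap\cN|=|H\cap J'| .
\]

Now suppose that $y_J\preceq U_\cN$. Put $d=V^\cN(y,H)$, which is at most $\min(|H|,|\cN|)$, and write $N(u)=|\{j\in\cN:U_j>u\}|$. Let $I$ consist of $d$ elements of $H$ with the smallest values of $y$. By the definition of $d$, for every $u$,
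\begin{equation}\label{eq:I}
|\{j\in I:y_j>u\}|=\big(d-|\{j\in H:y_j\le u\}|\big)_+\le N(u).
\end{equation}
Form $J'$ by adding to $I$ the $|\cN|-d$ elements of $J\setminus I$ with the smallest values of $y$.

Fix $u$. If no added element has a value above $u$, then $J'$ has at most $N(u)$ values above $u$ by \eqref{eq:I}. Otherwise $J'$ contains every element of $J$ with a value of at most $u$. Since $|J'|=|J|$, it then has no more values above $u$ than $J$ has, and $J$ has at most $N(u)$. Thus $y_{J'}\preceq U_\cN$, and \eqref{eq:dom} gives $V(y,H)\ge|I|=d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
In part (a) the null set is random. For part (b), introduce an auxiliary uniform set $\cN$ of size $\lceil\varepsilon m\rceil$, independent of everything else. The constants below depend only on $\kappa,\alpha,\varepsilon$ and $\delta$.

\emph{Step 1: a good event.} Condition on $\cS$. Call $W^b$ typical if $|W^b_{(k)}-w_k|\le C_1\Delta(w_k)$ for all $k$. By Lemma \ref{lem:unif} we can choose $C_1$ so that each field is atypical with probability at most $\alpha\delta/8$. Let $a=2^i$ be the least power of two allowed in Lemma \ref{lem:thin}. Consider the following events:
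\begin{itemize}
\item $W^\bullet$ and $W^0$ are typical;
\item fewer than $\alpha B/2$ of $W^1,\dots,W^B$ are atypical;
\item $W^\bullet_{(k:\cN)}\ge W^\bullet_{(ak)}$ for all $k$.
\end{itemize}
Their failure probabilities are at most $\delta/4$, $\delta/4$ and $\delta/2$, by a union bound, Markov's inequality and Lemma \ref{lem:thin} respectively. Their intersection with $\cG$, which we call $\mathcal{E}$, has unconditional probability at least $1-\delta-\eta$.

We work on $\mathcal{E}$. There $|A_k-w_k|\le C_1\Delta(w_k)$. Since $\Delta(u)=o(u)$ and $\Delta(2u)\le2\Delta(u)$, there is $C_2$ such that
\begin{equation}\label{eq:comp}
C_2^{-1}\Delta(w_k)\le\Delta(A_k)\le C_2\Delta(w_k)\quad\text{for all }k .
\end{equation}

\emph{Step 2: the calibrated parameter.} If $W^b$ is typical then $F(U^b)\le2C_1C_2$. If $\hat\lambda$ exceeded $2C_1C_2$, then so would at least $\lfloor\alpha(B+1)\rfloor\ge\alpha B/2$ of the scores. This is impossible on $\mathcal{E}$, so $\hat\lambda\le2C_1C_2$.

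\emph{Step 3: a lower envelope.} Applying Lemma \ref{lem:double} $i$ times, we obtain for every $k\le m$ that
\[
U_{(k:\cN)}\ge w_{ak}-C_1\Delta(w_{ak})\ge w_k-16\kappa i-C_1\Delta(w_k)\ge A_k-16\kappa i-2C_1\Delta(w_k).
\]
With $C=2C_1C_2+16\kappa i+1$, it follows from \eqref{eq:comp} that $z_k(-C)<U_{(k:\cN)}$ for all $k\le m$.

We claim that this implies $\Vb_{-C}(y,H)\le V^\cN(y,H)$ for all $y$ and $H$. Fix $u$, and let $k-1$ be the number of $j\in\cN$ with $U_j>u$. If $k\le|\cN|$ then $z_k(-C)<U_{(k:\cN)}\le u$. If $k=|\cN|+1\le m$ then $z_k(-C)<0$. In both cases the $k$th term in \eqref{eq:interp} is at most the term for $u$ in $V^\cN$. If $k=m+1$ then the term for $u$ is at least $m\ge|H|$. This proves the claim.

\emph{Step 4: the comparison.} The event $\mathcal{E}\cap\mathcal{E}_\cN$ has probability at least $1-\alpha'-\delta-\eta$. On it, part (a) follows from Step 3 and Proposition \ref{prop:oracle} with $y=T$.

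For part (b), let $\tilde y$ be obtained from $y$ by replacing the entries in $[0,c]$ with zero. It has at least $|\cN|$ zeros, and we let $J$ be a set of $|\cN|$ of them. Define $d=V^\cN(y,H)$ and $I$ from the original vector $y$, as in the proof of Proposition \ref{prop:oracle}. Complete $I$ to a set $J'$ of size $|\cN|$ using elements of $J\setminus I$. Since $\tilde y\le y$ and the added entries of $\tilde y$ are zero, \eqref{eq:I} gives $\tilde y_{J'}\preceq U_\cN$. By truncation, \eqref{eq:dom} and Step 3,
\[
V(y,H)=V(\tilde y,H)\ge|I|=V^\cN(y,H)\ge\Vb_{-C}(y,H). \qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:signal}}
\begin{proof}
On $\cG$ we have $|T_j-\mu_j|\le U_j=W^\bullet_j$. Put $C_3=4\kappa/\delta$. By Markov's inequality, with probability at least $1-\delta$, at most $s/4$ elements of $S$ have $W^\bullet_j>C_3$. We intersect this event with $\mathcal{E}$, on which $\hat\lambda\le C$ and $|z_k(\pm C)-w_k|\le C_4\Delta(w_k)$ with $C_4=C_1+CC_2$.

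For the first implication take $k=\lceil s/4\rceil$. Lemma \ref{lem:double} gives $w_k\le w_s+32\kappa$. For large $C'$, all but $s/4$ elements of $S$ therefore have $T_j>z_k(C)\ge z_k(\hat\lambda)$. The $k$th term of \eqref{eq:interp} is then at most $s/2$.

For the second implication, let $k\le s$. Since $\Delta(w_k)\le\Delta(w_s)+\Delta(w_k-w_s)$,
\[
z_k(-C)\ge w_s-C_4\Delta(w_s)+\inf_{u\ge0}\big(u-C_4\Delta(u)\big),
\]
and the infimum is finite. For large $C'$, at least $3s/4$ elements of $S$ have $T_j\le z_k(-C)$ for every $k\le s$. The terms of \eqref{eq:interp} with $k>s$ are at least $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\begin{proof}
Let $h_r=2R+1-r$, and let all the variables $G_r$ and $\xi_{r,i}$ be independent standard normals. For small $\sigma>0$, group $r$ consists of the variables
\[
\sqrt{1-\sigma^2}\,G_r+\sigma\xi_{r,i},\qquad 1\le i\le n_r=\lceil e^{h_r^2/(2\sigma^2)}\rceil ,
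\]
each repeated $2k_r$ times, where $k_r=1+\sum_{r'<r}2k_{r'}n_{r'}$. Let $Z$ be the concatenation of the groups, and let $S_r$ be any set of size $2k_r$. Let $M_r$ be the largest absolute value in group $r$. For fixed $R$, we have $M_r\to h_r+|G_r|$ in probability as $\sigma\to0$.

(a) Choose $C_\alpha\ge1$ with $\sum_{i\ge0}\PP(|G_1|\ge C_\alpha-1+i)<\alpha$. The groups before $r$ contain fewer than $k_r$ coordinates, so $|Z|_{(k_r)}\le\max_{r'\ge r}M_{r'}$. For small $\sigma$ it follows that $\PP(|Z|_{(k_r)}>h_r+C_\alpha-1)\le\alpha$ for each $r$. The bound
\[
V_r(y,H)=\big(|\{j\in H:y_j\le h_r+C_\alpha-1\}|+k_r-1\big)\wedge|H|
\]
has the required properties.

(b) Put $D=\sqrt{2\log R}-1$. For large $R$ we have $\PP(\max_r|G_r|>D)>1/2$. For small $\sigma$, with probability at least $1/2$ some $r$ therefore has $M_r\ge h_r+D$. In that case $2k_r$ coordinates of $|Z|$ are at least $h_r+D$.

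Suppose that also $V((h_r+D)1_{S_r},S_r)<|S_r|$ for every $r$. By symmetry and monotonicity, when $\theta=0$ the bound claims a true discovery among those $2k_r$ coordinates, which is an error. The two events are independent, so the second has probability at most $2\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}
\begin{proof}
\emph{The inequality.} The field $|Z|$ is $1$-regular. Put $u=w_k-20$, $h=w_{k'}+7$ and $x=h+27$. If \eqref{eq:shape} fails then $u>\sqrt{x^2+2\log(k'/k)}$. Assume this, and let $\rho=h/u$ and $\sigma=\sqrt{1-\rho^2}$.

Let $\xi$ be an independent copy of $Z$ and put $Z'=\rho Z+\sigma\xi$. Then $Z'$ has the law of $Z$. Given $Z'$, the variable $Z_j$ is $N(\rho Z'_j,\sigma^2)$. We estimate in two ways the count
\[
Q=\big|\{j:|Z_j|\ge u,\ h-3\le|Z'_j|\le x\}\big| .
\]

By Lemma \ref{lem:double}, $w_{2k}\ge u+4>0$, so $2k\le m$. By \eqref{eq:conc}, with probability at least $1-2e^{-8}$,
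\[
u\le|Z|_{(2k)}\le|Z|_{(k)}\le u+24 .
\]
On this event choose $k$ indices with $|Z_j|\in[u,u+24]$. Since $\PP(|\xi_j|>3)<0.003$, with conditional probability at least $0.99$ half or more of them have $|\xi_j|\le3$. Each of these is counted in $Q$. Hence $\PP(Q\ge k/2)\ge0.98$.

Now condition on $Z'$. If $|Z'_j|\le x$, then
\[
\PP(|Z_j|\ge u\mid Z')\le\exp\Big(-\frac{(u-\rho x)^2}{2\sigma^2}\Big)=\exp\Big(-\frac{u^2-x^2}{2}-\frac{(x-h)^2}{2\sigma^2}\Big)\le\frac{k}{k'}\,e^{-27^2/2}.
\]
With probability at least $1-e^{-8}$, fewer than $k'$ indices have $|Z'_j|\ge h-3=w_{k'}+4$. Markov's inequality gives $\PP(Q\ge k/2)\le e^{-8}+2e^{-27^2/2}$. This contradiction proves \eqref{eq:shape}.

\emph{Every profile is nearly attainable.} Let $\tilde a_k^2=\min_{k\le k'\le m}\big(w_{k'}^2+2\log(k'/k)\big)$. Then $\tilde a_k\le w_k\le\tilde a_k+54$, and $\tilde a_k^2+2\log k$ is nondecreasing. The sequence $\tilde a$ is nonincreasing, because $w_k\ge\tilde a_{k+1}$ and
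\[
\tilde a_k^2=\min\big(w_k^2,\ \tilde a_{k+1}^2+2\log(1+1/k)\big).
\]
As $\tilde a_m=w_m\le1$, the sequence $a_k=(\tilde a_k^2-\tilde a_m^2)^{1/2}$ is attainable and lies within $55$ of $w$.

\emph{The converse.} Let $a$ be attainable, so that $ke^{a_k^2/2}$ is nondecreasing and at most $m$. For each integer $r$ with $3\le r\le a_1$, put $k_r=\max\{k:a_k\ge r\}$ and $n_r=\lfloor e^{r^2/2}/r^2\rfloor$. Let group $r$ consist of $n_r$ independent standard normals, each repeated $k_r$ times, independently over $r$. This uses at most $m\sum_{r\ge3}r^{-2}<m$ coordinates. Let all the remaining coordinates equal one further standard normal.

If $a_k\ge3$ and $r=\lfloor a_k\rfloor$, then $k\le k_r$, so $|Z|_{(k)}$ is at least the maximum of group $r$. Thus $w_k\ge\sqrt{2\log n_r}-O(1)=a_k-O(1)$. For $a_k<3$ this lower bound is trivial.

For the upper bound, let $t>0$. The groups with $r\le a_k$ and the further variable comprise at most $2e^{a_k^2/2}$ distinct variables. The probability that any of them exceeds $a_k+t$ in absolute value is at most $2e^{-t^2/2}$. A group with $r>a_k$ has $k_r<k$, and so contains at most $ke^{a_k^2/2}/r^2$ coordinates. By Markov's inequality, these groups contain $k$ or more absolute values above $a_k+t$ with probability at most $e^{-t^2/2}$. Hence $\PP(|Z|_{(k)}>a_k+t)\le3e^{-t^2/2}$, and integrating gives $w_k\le a_k+4$.
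\end{proof}

\begin{thebibliography}{99}

\bibitem[Andreella et al.(2023)]{Andreella}
A.~Andreella, J.~Hemerik, L.~Finos, W.~Weeda and J.~Goeman. Permutation-based true discovery proportions for functional magnetic resonance imaging cluster analysis. \emph{Statistics in Medicine}, 42, 2023.

\bibitem[Blain et al.(2022)]{Notip}
A.~Blain, B.~Thirion and P.~Neuvial. Notip: Non-parametric true discovery proportion control for brain imaging. \emph{NeuroImage}, 260, 2022.

\bibitem[Blanchard et al.(2020)]{BNR}
G.~Blanchard, P.~Neuvial and E.~Roquain. Post hoc confidence bounds on false positives using reference families. \emph{Annals of Statistics}, 48, 2020.

\bibitem[Boucheron et al.(2013)]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Chatterjee(2008)]{Chatterjee}
S.~Chatterjee. Chaos, concentration, and multiple valleys. arXiv:0810.4221, 2008.

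\bibitem[Chatterjee et al.(2013)]{CDD}
S.~Chatterjee, A.~Dembo and J.~Ding. On level sets of Gaussian fields. arXiv:1310.5175, 2013.

\bibitem[Davenport et al.(2022)]{DTN}
S.~Davenport, B.~Thirion and P.~Neuvial. FDP control in multivariate linear models using the bootstrap. arXiv:2208.13724, 2022.

\bibitem[Ding et al.(2015)]{DEZ}
J.~Ding, R.~Eldan and A.~Zhai. On multiple peaks and moderate deviations for the supremum of a Gaussian field. \emph{Annals of Probability}, 43, 2015.

\bibitem[Genovese and Wasserman(2006)]{GW}
C.~Genovese and L.~Wasserman. Exceedance control of the false discovery proportion. \emph{Journal of the American Statistical Association}, 101, 2006.

\bibitem[Goeman and Solari(2011)]{GS}
J.~Goeman and A.~Solari. Multiple testing for exploratory research. \emph{Statistical Science}, 26, 2011.

\bibitem[Goeman et al.(2021)]{GHS}
J.~Goeman, J.~Hemerik and A.~Solari. Only closed testing procedures are admissible for controlling false discovery proportions. \emph{Annals of Statistics}, 49, 2021.

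\bibitem[Guan(2024)]{Guan}
L.~Guan. A conformal test of linear models via permutation-augmented regressions. \emph{Annals of Statistics}, 52, 2024.

\bibitem[Hemerik et al.(2019)]{HSG}
J.~Hemerik, A.~Solari and J.~Goeman. Permutation-based simultaneous confidence bounds for the false discovery proportion. \emph{Biometrika}, 106, 2019.

\bibitem[Hoeffding(1963)]{Hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[Lehmann et al.(2005)]{LRS}
E.~Lehmann, J.~Romano and J.~Shaffer. On optimality of stepdown and stepup multiple test procedures. \emph{Annals of Statistics}, 33, 2005.

\bibitem[Lei and Bickel(2021)]{LB}
L.~Lei and P.~Bickel. An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika}, 108, 2021.

\bibitem[Meinshausen(2006)]{Meinshausen}
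N.~Meinshausen. False discovery control for multiple tests of association under general dependence. \emph{Scandinavian Journal of Statistics}, 33, 2006.

\bibitem[Meinshausen et al.(2011)]{MMB}
N.~Meinshausen, M.~Maathuis and P.~B\"uhlmann. Asymptotic optimality of the Westfall--Young permutation procedure for multiple testing under dependence. \emph{Annals of Statistics}, 39, 2011.

\bibitem[Rosenblatt et al.(2018)]{ARI}
J.~Rosenblatt, L.~Finos, W.~Weeda, A.~Solari and J.~Goeman. All-resolutions inference for brain imaging. \emph{NeuroImage}, 181, 2018.

\bibitem[Vesely et al.(2023)]{Vesely}
A.~Vesely, L.~Finos and J.~Goeman. Permutation-based true discovery guarantee by sum tests. \emph{Journal of the Royal Statistical Society B}, 85, 2023.

\bibitem[Wei(2026)]{Wei}
Z.~Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273, 2026.

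\end{thebibliography}
\end{document}
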